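\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathpazo,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{ques}[thm]{Question}
\newtheorem*{thmstar}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\pui}[1]{\langle\langle #1\rangle\rangle}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title{On the equations of Lorenz}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the real parameters for which the Lorenz system can be reduced to equations of lower order. When the system has no invariant algebraic surface, its solution set is strongly minimal once an explicit finite list of points and curves is removed, and we find all algebraic relations between the remaining solutions. For the classical parameters, it follows that no nonconstant solution off the $z$-axis can be obtained from linear equations and equations of order at most two. We also show that for $\sigma\neq0$ the system has a Liouvillian first integral only when $(\sigma,b,r)=(1/2,1,0)$.
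\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the Lorenz system \cite{Lor}
\begin{equation}\tag{$L$}\label{L}
x'=\sigma(y-x),\qquad y'=rx-y-xz,\qquad z'=xy-bz,
\end{equation}
and three ways of making precise the common belief that it cannot be solved. Throughout, the parameters are real and $\sigma\ne0$. (For $\sigma=0$, $x$ is constant and the other equations are linear.) The classical values are $(\sigma,b,r)=(10,8/3,28)$.

\subsection{Model theory}
A system of order three is strongly minimal if no auxiliary functions, however chosen, lower the order of a solution without making it algebraic. This strong form of Painlev\'e's irreducibility is known for sufficiently general equations \cite{DF,Jao} and for some special families, among them Poizat equations \cite{FJMN} and planar Lotka--Volterra systems \cite{DEJ}. To our knowledge it has been open for \eqref{L}, even at the classical values.

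Call the parameters \emph{degenerate} if \eqref{L} has an invariant algebraic surface. This happens in exactly six known cases (Fact \ref{darboux}), and the classical values are not among them. Call a solution \emph{exceptional} if it is an equilibrium, or lies on the $z$-axis, or lies on one of the following curves:
\begin{enumerate}
\item[(E1)] when $br=0$, the line $y=0$, $z=r$;
\item[(E2)] when $b=1-3\sigma$ and $r=1-4b$, the two nonreal curves traced by the solutions with $x'=-bx\pm\frac i2x^2$;
\item[(E3)] when $(\sigma,b,r)=(\frac17,\frac47,-\frac87)$, the curve traced by
\[
x=\frac{4}{7\zeta(1+\zeta^2)},\quad y=\frac{-8\zeta}{7(1+\zeta^2)^2},\quad z=\frac{-8}{7(1+\zeta^2)^2},\qquad \zeta=e^{t/7}.
\]
\end{enumerate}

\begin{thmstar}
The generic type of \eqref{L} is minimal if and only if the parameters are nondegenerate. In that case the nonexceptional solutions form a strongly minimal set: for each such solution and each differential field $K\supseteq\C$,
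\[
\trdeg_K K(x,y,z)\in\{0,3\}.
\]
\end{thmstar}

The idea of the proof is due to Freitag, Jaoui, Marker and Nagloo \cite{FJMN}, who build on Nishioka's use of Puiseux series. To treat $z''=z'f(z)$, they expand a hypothetical relation of order one as a Puiseux series over an arbitrary differential field, and find a residue that would have to be both zero and nonzero. For \eqref{L} we expand at a pole of $x$. The residue that appears is
\[
(b-2\sigma)(b+3\sigma-1),
\]
up to a nonzero factor, and is familiar from the Painlev\'e test \cite{Seg,TW}. When it vanishes, a second obstruction limits the number of free coefficients in the expansion, and a count of transcendence degrees finishes the argument.

\subsection{Special solutions and integrability}
Segur \cite{Seg} found that \eqref{L} passes the Painlev\'e test for
\begin{equation}\label{segur}
(\sigma,b,r)=(\tfrac12,1,0),\qquad (1,2,\tfrac19),\qquad (\tfrac13,0,r).
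\end{equation}
These cases are solved by elliptic functions and Painlev\'e transcendents. Failing the test does not in itself rule out other solvable cases. Our next theorem does so, in three standard senses.

\begin{thmstar}\leavevmode
\begin{enumerate}
\item For nondegenerate parameters, no nonexceptional solution can be obtained by successively solving linear equations, forming abelian functions, and solving equations of order at most two.
\item Outside \eqref{segur}, the generic solution cannot be obtained in this way if ``order at most two'' is replaced by ``order one''.
\item The system has a Liouvillian first integral if and only if $(\sigma,b,r)=(\frac12,1,0)$.
\end{enumerate}
\end{thmstar}

Part (1) is a statement about individual solutions. It applies, for instance, to every nonconstant periodic solution of the classical system.

\subsection{Algebraic relations between solutions}
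The system has the symmetry $\iota(x,y,z)=(-x,-y,z)$. We prove that this is the only source of algebraic relations, even if we compare different parameters and allow algebraic changes of time. For the analogous problem for Painlev\'e equations, see \cite{FN,EN}.

\begin{thmstar}
Let $x_1,\dots,x_n$ be the first coordinates of nonexceptional holomorphic solutions of Lorenz systems with nondegenerate parameters. Let $t_1,\dots,t_n$ be germs of nonconstant algebraic functions of $t$, with values in the respective domains. Then the $3n$ functions
\[
x_i(t_i),\quad x_i'(t_i),\quad x_i''(t_i)
\]
are algebraically independent over $\C(t)$, unless for some $i\neq j$ the difference $t_i-t_j$ is constant and $x_i(t_i)=\pm x_j(t_j)$.
\end{thmstar}

\subsection{Organization of the paper}
Section \ref{prelim} fixes notation and collects the facts we use. Section \ref{strmin} proves the first theorem, including the classification of invariant curves. Section \ref{integ} reviews earlier work on integrability and treats special solutions and first integrals. Section \ref{rel} classifies the algebraic relations, and Section \ref{nonmin} concerns degenerate parameters.

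\section{Preliminaries}\label{prelim}

All differential fields contain $\C$ among their constants and lie in one large differentially closed field. The derivation is written $\delta$ or $'$. If $a=(x,y,z)$ solves \eqref{L} and $K$ is a differential field, then $K(a)$ is a differential field. We put $\ord(a/K)=\trdeg_KK(a)$ and call $a$ \emph{generic} if $\ord(a/\C)=3$. The generic type is \emph{minimal} if $\ord(a/K)\in\{0,3\}$ for generic $a$ and all $K$. A definable set consisting of the generic solutions of a system with minimal generic type is strongly minimal.

Let $v$ be the vector field of \eqref{L}. A \emph{Darboux polynomial} is a nonconstant $P\in\C[x,y,z]$ dividing $vP$, and $vP/P$ is its \emph{cofactor}. The parameters are degenerate exactly when there is one. Since $P\bar P$ is then a real Darboux polynomial, the following classification applies.

\begin{fact}[Llibre--Zhang \cite{LZ}, Swinnerton-Dyer \cite{SD}]\label{darboux}
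The parameters are degenerate if and only if one of the following holds:
\begin{gather*}
b=2\sigma;\qquad (\sigma,b)=(\tfrac13,0);\qquad (\sigma,b)=(1,1);\qquad (\sigma,b)=(1,4);\\
(b,r)=(1,0);\qquad (b,r)=(6\sigma-2,\,2\sigma-1).
\end{gather*}
In each case there is a Darboux polynomial with constant cofactor.
\end{fact}

In particular the cases \eqref{segur} are degenerate. We often use the polynomial coordinates
\[
u=\frac{x}{2i},\qquad p=u',\qquad W=\sigma(z+1-r)-\frac{x^2}{2},
\]
in which \eqref{L} becomes
\begin{align}
u''+\alpha u'+Wu&=2u^3,\label{eqU}\\
W'+bW&=\rho-\kappa u^2,\label{eqW}
\end{align}
with
\[
\alpha=\sigma+1,\qquad \kappa=4\sigma-2b,\qquad \rho=b\sigma(1-r).
\]
Thus $\kappa\ne0$ for nondegenerate parameters. The \emph{degree} of a polynomial is taken with weight $1$ for $x,u$ and weight $2$ for $y,z,p,W$. The vector field $v$ raises degrees by at most one.

For an algebraically closed field $k$, we write $k\pui{\tau}$ for the field of Puiseux series, which is again algebraically closed. The next lemma converts a place into an expansion in time.

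\begin{lem}\label{taylor}
Let $\mathcal O\supseteq \C$ be a discrete valuation ring of a differential field $F$, with valuation $\nu$, uniformizer $\pi$ and residue field $k$. Suppose that $m=\nu(\delta\pi)\le0$ and $\delta\mathcal O\subseteq\pi^m\mathcal O$. Then there is an embedding $T\colon F\to k^\alg\pui\tau$ that turns $\delta$ into $d/d\tau$, induces $\nu$ up to scaling, and sends each $f\in\mathcal O$ to a series whose constant term is the residue class of $f$. If $m=0$, it identifies the completion of $F$ with $k((\tau))$.
\end{lem}

\begin{proof}
The derivation $\partial=\pi^{-m}\delta$ preserves $\mathcal O$, and $\partial\pi$ is a unit. Writing a bar for residue classes, put
\[
T(f)=\sum_{n\geq0}\overline{\partial^nf}\,\frac{s^n}{n!}\in k[[s]].
\]
This ring homomorphism turns $\partial$ into $d/ds$. It sends units to units and $\pi$ to a uniformizer, so it extends to an embedding of $F$. Now set $\tau=\int_0^sT(\pi)^{-m}ds$. This has order $1-m$ in $s$, and $d/d\tau=T(\pi)^m\,d/ds$.
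\end{proof}

Suppose that $K$ is algebraically closed and $F/K$ is a differential function field in one variable. At any place of $F/K$ we have $F\subseteq K((\pi))$ and
\[
\delta\Big(\sum c_i\pi^i\Big)=\sum c_i'\pi^i+\Big(\sum ic_i\pi^{i-1}\Big)\delta\pi .
\]
We call the place \emph{fast} if $\nu(\delta\pi)\le0$, and then Lemma \ref{taylor} applies. Otherwise we call it \emph{slow}, and then $\nu(\delta f)\ge\nu(f)$ for all $f\in K((\pi))$.

Finally, recall that in an extension of valued fields, the transcendence degree of the residue extension is at most that of the extension itself.

\section{Strong minimality}\label{strmin}

We exclude solutions of order one and of order two over an arbitrary differential field, and then find the invariant curves over $\C$. The first step is a description of the poles of $x$.

\subsection{The poles of a solution}
The compatibility conditions in the following lemma go back to \cite{Seg,TW}. We derive them again because we need them for Puiseux series, together with the exact number of free coefficients.

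\begin{lem}\label{poles}
Assume that the parameters are not in \eqref{segur}. Let $k\supseteq\C$ be algebraically closed, and let $(x,y,z)$ solve \eqref{L} in $k\pui\tau$. If $x$ has no pole, then $x,y,z\in k[[\tau]]$. If $x$ has a pole, then $(b-2\sigma)(b+3\sigma-1)=0$ and
\[
\pm u=\tau^{-1}+\sum_{j\ge0}u_j\tau^j,\qquad W=\kappa\tau^{-1}+\sum_{j\ge0}W_j\tau^j
\]
are Laurent series with coefficients in $\C[u_3]$. The coefficients of index at most $2$ are complex numbers depending only on the parameters. If $b\ne2\sigma$, then
\[
u_0=-\frac b2,\qquad 4u_2=b\sigma(1-r-4b).
\]
\end{lem}

\begin{proof}
Differentiation lowers a negative order by exactly one. So if $u$ has no pole, then \eqref{eqW} shows that $W$ has none, and \eqref{eqU} shows that $p$ has none. If $j$ were the least nonintegral exponent in $x,y,z$, the exponent $j-1$ would occur on the left of \eqref{L} but not on the right. This proves the first assertion.

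Suppose that $u$ has order $-n<0$. By \eqref{eqW}, the order of $W$ is either nonnegative or equal to $1-2n$, so it exceeds $-2n$. In \eqref{eqU} the terms $u''$ and $2u^3$ must therefore balance. Hence $n=1$ and the leading coefficient is $\pm1$. Applying $\iota$, we may take it to be $1$. By \eqref{eqW}, $W$ has order at least $-1$, and its coefficient of $\tau^{-1}$ is $\kappa$.

Let $u_j,W_j$ be the coefficients of $\tau^j$, for rational $j>-1$. The coefficient of $\tau^{j-2}$ in \eqref{eqU} expresses $(j-3)(j+2)u_j$ as a polynomial in coefficients of smaller index. The coefficient of $\tau^{j-1}$ in \eqref{eqW} expresses $jW_j$ as a polynomial in these and $u_j$. If $j$ is not an integer, each monomial in these polynomials contains a coefficient of nonintegral index. By induction, $u_j=W_j=0$ for nonintegral $j$. Also, all coefficients are polynomials in $W_0$ and $u_3$. The first equations are
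\begin{align}
6u_0&=\kappa-\alpha,\notag\\
0&=\kappa(b+2u_0),\label{res1}\\
W_0&=6u_1+6u_0^2-\kappa u_0,\notag\\
W_1&=\rho-bW_0-\kappa(u_0^2+2u_1),\notag\\
4u_2&=(\alpha+\kappa-12u_0)u_1+u_0W_0+W_1-2u_0^3,\notag\\
2W_2&=-bW_1-2\kappa(u_2+u_0u_1),\notag\\
0&=(2\alpha+\kappa-12u_0)u_2-\kappa u_0u_1+u_0W_1+W_2.\label{res2}
\end{align}
Equation \eqref{res1} says that $W'$ has no residue. It is equivalent to $(b-2\sigma)(b+3\sigma-1)=0$. It remains to see that \eqref{res2} determines $W_0$.

If $b\neq2\sigma$, then $u_0=-b/2$ and $\alpha=\kappa+3b$. We obtain
\[
W_0=6u_1+2\sigma b+\tfrac12b^2,\quad W_1=\rho-3\sigma b^2-(8\sigma+2b)u_1,\quad 4u_2=\rho-4\sigma b^2,
\]
and \eqref{res2} becomes
\[
b\sigma\big(12u_1+(2\sigma+b)(1-r)-8\sigma b-5b^2\big)=0.
\]
This determines $u_1$, and so $W_0$, unless $b=0$. But then $\sigma=1/3$, which is in \eqref{segur}.

If $b=2\sigma$, then $\kappa=0$, $u_0=-\alpha/6$ and $4u_2=W_1-2u_0W_0+16u_0^3$. Now \eqref{res2} becomes
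\[
9(2\sigma-1)(\sigma-1)W_0=2(\sigma+1)^4+9\sigma^2(\sigma-5)(1-r).
\]
This has at most one solution $W_0$ unless $(\sigma,r)$ is $(\frac12,0)$ or $(1,\frac19)$. These are the other cases of \eqref{segur}.
\end{proof}

Slow poles are even more rigid.

\begin{lem}\label{slow}
There are series $\hat y\in x^{-1}\C[[x^{-2}]]$ and $\hat z\in r+x^{-2}\C[[x^{-2}]]$ with the following property. If $K$ is algebraically closed, $a$ is a solution with $\ord(a/K)=1$, and $x$ has a pole at a slow place of $K(a)/K$, then $y=\hat y(x)$ and $z=\hat z(x)$ in $K((\pi))$.
\end{lem}

\begin{proof}
With subscripts denoting derivatives, the map
\[
(y,z)\longmapsto\Big(\frac{\sigma(y-x)z_x+bz}{x},\ r-\frac{\sigma(y-x)y_x+y}{x}\Big)
\]
is a contraction of $\C[[x^{-1}]]^2$ that preserves the set of pairs of the stated form. Let $(\hat y,\hat z)$ be its fixed point. Put $\Delta_1=y-\hat y(x)$ and $\Delta_2=z-\hat z(x)$. By \eqref{L},
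\[
x\Delta_1=\Delta_2'+b\Delta_2+\sigma\hat z_x\Delta_1,\qquad
x\Delta_2=-\Delta_1'-\Delta_1-\sigma\hat y_x\Delta_1 .
\]
The place is slow, so both right-hand sides have valuation at least $\min_i\nu(\Delta_i)$. Since $\nu(x)<0$, this forces $\Delta_1=\Delta_2=0$.
\end{proof}

\subsection{Solutions of lower order}

\begin{prop}\label{order1}
Assume that the parameters are not in \eqref{segur}. If $a$ is a solution and $\ord(a/K)=1$ for some differential field $K$, then $a$ is not generic.
\end{prop}

\begin{proof}
We may assume that $K$ is algebraically closed. From \eqref{L},
\begin{equation}\label{yz}
y=x+x'/\sigma,\qquad xz=rx-y-y'.
\end{equation}
So if $x\in K$, then $x=y=0$ and we are done. Otherwise choose a place $\nu$ of $K(a)/K$ at which $x$ has a pole. Let $k$ be the residue field of its restriction to $\C(a)$.

If the place is slow, then $\C(a)\subseteq\C((x^{-1}))$ by Lemma \ref{slow}, so $k=\C$. If it is fast, Lemmas \ref{taylor} and \ref{poles} embed $\C(a)$ in $\C(u_3)((\tau))$ for some $u_3\in K$. In both cases $\trdeg_\C k\le1$.

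Choose a finitely generated subfield $K_0/\C$ of $K$ with $\trdeg_{K_0}K_0(a)=1$. The residue field of $K_0(a)$ contains $K_0$. Therefore
\[
\trdeg_\C k\ \ge\ \trdeg_\C K_0-\trdeg_{\C(a)}K_0(a)\ =\ \ord(a/\C)-1,
\]
and $\ord(a/\C)\le2$.
\end{proof}

For $P\in K[x,y,z]$, let $P^\delta$ be obtained by differentiating the coefficients, and put $\delta P=P^\delta+vP$.

\begin{prop}\label{order2}
For nondegenerate parameters, no $P\in K[x,y,z]\setminus K$ divides $\delta P$. In particular, no solution has order two over a differential field.
\end{prop}

\begin{proof}
Suppose $\delta P=\Lambda P$. Comparing degrees gives $\Lambda=\mu x+\lambda$ with $\mu,\lambda\in K$. The homogeneous part of $P$ of top degree $n$ is killed by $v_0-\mu x$, where
\[
v_0=\sigma y\,\partial_x-xz\,\partial_y+xy\,\partial_z .
\]
Consider $v_0-\mu x$ as a linear map on homogeneous polynomials of degree $n$. Its maximal minors are polynomials in $\mu$ over $\C$. They are not all zero, because multiplication by $x$ is injective. Hence $\mu\in\C$.

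Put $A=v-\mu x$, and write $P=\sum c_iP_i$, where the $c_i\in K$ and the $P_i\in\C[x,y,z]$ are both linearly independent over $\C$. Let $V$ be the complex span of the $P_i$. Since $\sum c_iAP_i=\lambda P-P^\delta$ lies in $K\otimes V$, the space $V$ is stable under $A$.

A nonconstant eigenvector of $A$ would be a Darboux polynomial. So all eigenvectors in $V$ are constant. It follows that $\mu=0$ and that $A=v$ is nilpotent on $V$, with kernel $\C$. As $V\ne\C$, some polynomial $Q$ satisfies $vQ=1$. This is impossible, since $v$ vanishes at the origin.

Finally, if $\ord(a/K)=2$, then the irreducible polynomial $P$ vanishing at $a$ divides $\delta P$.
\end{proof}

\subsection{Invariant curves}
The last case of the next proof adds up residues over a compact curve, a device used by Hone \cite{Hone} to exclude elliptic solutions of other equations.

\begin{prop}\label{curves}
For nondegenerate parameters, the irreducible invariant algebraic curves in $\C^3$ are the $z$-axis and the curves {\rm (E1)--(E3)}.
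\end{prop}

\begin{proof}
The listed curves are invariant by substitution; the calculation for (E2) appears below. Let $\Gamma$ be an irreducible invariant curve. If $x$ is constant on $\Gamma$, then $\Gamma$ is the $z$-axis by \eqref{yz}. Assume that $x$ is nonconstant. Only finitely many equilibria have $x\ne0$, so $dt=dx/x'$ is a nonzero rational form on the smooth projective model $\bar\Gamma$.

At a slow place $dt$ has a pole. At a fast place, Lemmas \ref{taylor} and \ref{poles} embed $\C(\Gamma)$ in $\C((\tau))$. So $\tau$ is a uniformizer there, and $dt=d\tau$ has neither a zero nor a pole. At every place where $x$ is regular, so are $y$ and $z$. This follows from Lemma \ref{poles} at fast places and from \eqref{yz} at slow ones. By Lemma \ref{slow}, $x$ has at most one slow pole. Let $N$ be the number of its fast poles.

If $N=0$, then $y$ and $z$ have no poles. They are equal to their values $0$ and $r$ at the slow pole. Then $z'=0$ gives $br=0$, and we have (E1).

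From now on $N\geq1$. By Lemma \ref{poles} and nondegeneracy, $b=1-3\sigma\neq0$ and $\kappa=\alpha-3b\ne0$.

\medskip\noindent\emph{Case 1: $x$ has no slow pole.} We first show that $u\,dt$ has the same residue $\pm1$ at all poles of $u$. Put $\ell=u'/u$. By Lemma \ref{poles}, there are constants $g,f$ such that $W+\kappa\ell=g+f\tau+O(\tau^2)$ at every pole. The function $uW+\kappa p-gu$ is thus regular on $\bar\Gamma$, hence constant, and its value at a pole of residue $\pm1$ is $\pm f$. If both signs occur, it vanishes, so $W=g-\kappa\ell$. Equations \eqref{eqU} and \eqref{eqW} then read
\[
\ell'=2u^2-\ell^2-3b\ell-g,\qquad \ell'=u^2-b\ell+c,
\]
for a constant $c$. Hence $u^2=\ell^2+2b\ell+c+g$ and $\ell'=\ell^2+b\ell+2c+g$. Differentiating the first of these gives
\[
\ell\,(\ell^2+2b\ell+c+g)=(\ell+b)(\ell^2+b\ell+2c+g).
\]
Since $\ell$ is nonconstant and $b\ne0$, we get $2c+g=0$ and $c+g=b^2$. So $u=\pm(\ell+b)$ on $\Gamma$ with a fixed sign. As $\ell\,dt$ has residue $-1$ at every pole of $u$, only one sign occurs after all.

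Applying $\iota$, we may assume that all residues are $1$. Then $p+u^2+bu$ and $W-\kappa u$ have no poles, so they are constants $c_1$ and $c_2$. Substituting in \eqref{eqU} gives
\[
(\alpha-b)c_1=0,\qquad c_2=b(\alpha-b)+2c_1.
\]
Since $\alpha-b=4\sigma$, we have $c_1=0$ and $c_2=4b\sigma$. Equation \eqref{eqW} now holds exactly when $\rho=4b^2\sigma$, that is, when $r=1-4b$. This is (E2).

\medskip\noindent\emph{Case 2: $x$ has a slow pole $P_0$.} By Lemma \ref{slow}, $1/x$ is a uniformizer at $P_0$ and $\Gamma$ is stable under $\iota$. The form $dt$ has a simple pole at $P_0$ with residue $1/\sigma$, and it has no zeros. So $\bar\Gamma=\mathbb P^1$ and $dt$ has exactly one other pole $P_\infty$. Choose a coordinate $\zeta$, vanishing at $P_0$, with $dt=d\zeta/(\sigma\zeta)$. The place $P_\infty$ lies over an equilibrium fixed by $\iota$. As $b\neq0$, this is the origin.

At each fast pole, the formulas $\sigma z=W-2u^2-\sigma(1-r)$ and $\sigma y=2i(p+\sigma u)$, together with Lemma \ref{poles}, give
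\begin{gather*}
\Res(z\,dt)=\frac{\kappa-4u_0}{\sigma}=4,\\
\Res\big((p+\sigma u)^2dt\big)=2\sigma^2u_0-4u_2=b\sigma(r+3-13\sigma).
\end{gather*}
At $P_0$ the residues of these two forms are $r/\sigma$ and $0$. At $P_\infty$ both are $0$. The residue theorem yields
\[
r=-4N\sigma,\qquad r=13\sigma-3 .
\]
Let $j$ be the order of vanishing of $x$ at $P_\infty$. Since $x$ has degree $N+1$, we have $1\le j\le N+1$. Dividing $x''+\alpha x'+\sigma(z+1-r)x=0$ by $x$ and evaluating at $P_\infty$ gives $r=(j-1)(j\sigma-1)$. Eliminating $r$ and $\sigma$, we find
\[
4N(j-4)=(j-1)(3j-13).
\]
For $j\ge5$ the left side is larger, because $N\ge j-1$. For $j=1,2,4$ there is no solution in positive integers. So $j=3$, $N=2$ and $(\sigma,b,r)=(\frac17,\frac47,-\frac87)$.

The function $x$ is odd in $\zeta$, with three simple poles and a triple zero at infinity. After rescaling $\zeta$, it equals $c/(\zeta(1+\zeta^2))$. The residues $\pm2i$ of $x\,dt$ at the fast poles force $c=\pm4/7$. This is (E3).
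\end{proof}

\begin{thm}\label{main}
For nondegenerate parameters, every nonexceptional solution $a$ is generic, and $\ord(a/K)\in\{0,3\}$ for every differential field $K$. For degenerate parameters, the generic type is not minimal.
\end{thm}

\begin{proof}
Let the parameters be nondegenerate and let $a$ be nonexceptional. The Zariski closure of $a$ over $\C$ is invariant. It is not a point, since $a$ is not an equilibrium, and it is not a curve or a surface by Propositions \ref{curves} and \ref{order2}. So $a$ is generic. Propositions \ref{order1} and \ref{order2} exclude $\ord(a/K)=1$ and $\ord(a/K)=2$.

For degenerate parameters, take a Darboux polynomial $P$ with constant cofactor and a generic $a$. Then $\C(P(a))$ is a differential field over which $a$ has order two.
\end{proof}

\begin{exam}
Suppose that $\sigma,b,r$ are positive and nondegenerate. Then (E1) and (E3) do not occur, and (E2) has no real point with $x\ne0$. So every nonconstant real solution off the $z$-axis is nonexceptional. In particular, each nonconstant real periodic orbit is Zariski dense in $\C^3$.
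\end{exam}

\section{Solutions and integrability}\label{integ}

\subsection{Previous results for the Lorenz system}
The search for Darboux polynomials, pursued by Segur \cite{Seg}, Ku\'s \cite{Kus} and others, was completed by Fact \ref{darboux}. First integrals of Darboux type were studied by Zhang \cite{Zh}, formal and analytic ones by Llibre and Valls \cite{LV}, and meromorphic ones by Huang, Shi and Li \cite{HSL}. Liouvillian first integrals may be multivalued and may involve iterated quadratures, so those results do not cover them. Moreover, the absence of first integrals does not exclude special solutions. Kudryashov \cite{Kud} studied elliptic and trigonometric solutions. Our claim concerning (E1)--(E3) is that the list is complete, not that its members are new.

\subsection{Special classes of solutions}
The following definition combines the notions of reducibility of Nishioka \cite{Nis} and Umemura \cite{Ume}.

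\begin{defn}
A tuple is \emph{of class $d$} if it lies in the last term of a tower of differential fields $\C=K_0\subseteq\dots\subseteq K_n$ in which each step either has transcendence degree at most $d$ or is strongly normal.
\end{defn}

Strongly normal extensions include those generated by solutions of linear equations of any order and by abelian functions. Class $1$ thus contains the Liouvillian, Pfaffian, hypergeometric and elliptic functions. Class $2$ also contains the Painlev\'e transcendents. We use one property of a strongly normal extension $K'/K$, which is part of its definition \cite{Kol}: there is a differential field $F\supseteq K$, algebraically independent from $K'$ over $K$, such that $K'\subseteq F(c_1,\dots,c_m)$ for some constants $c_i$.

\begin{lem}\label{class}
If a generic solution $a$ is of class $d\geq1$, then $1\le\ord(a/K)\le d$ for some differential field $K$.
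\end{lem}

\begin{proof}
Let $K_i$ be the first field of the tower over which $a$ is algebraic. If $\trdeg_{K_{i-1}}K_i\le d$, take $K=K_{i-1}$. Otherwise $K_i/K_{i-1}$ is strongly normal. With $F$ as above, $a$ is not algebraic over $F$, but it is algebraic over $F(c_1,\dots,c_m)$. Adjoining one constant lowers the order by at most one, so $a$ has order one over some $F(c_1,\dots,c_j)$.
\end{proof}

\begin{cor}\label{noclosed}
For nondegenerate parameters, if $a$ is a nonexceptional solution, then no element of $\C(a)\setminus\C$ is of class $2$.
\end{cor}

\begin{proof}
Let $f\in\C(a)\setminus\C$. The order of $a$ over the differential field generated by $f$ is less than three, so it is zero by Theorem \ref{main}. If $f$ were of class $2$, then $a$ would be too, contradicting Lemma \ref{class} and Theorem \ref{main}.
\end{proof}

\subsection{Liouvillian first integrals}
Equip $\C(x,y,z)$ with its three partial derivatives. A \emph{Liouvillian extension} is obtained by finitely many steps, each adjoining an algebraic element, or an element $\theta$ such that $d\theta$ or $d\theta/\theta$ has coefficients in the preceding field. A \emph{Liouvillian first integral} is an element $H$ of such an extension with $dH\ne0$ and $vH=0$.

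The following lemma is a weak form of Singer's theorem \cite{Sin} and of its extension to higher dimension \cite{ACPW}.

\begin{lem}\label{descent}
If \eqref{L} has a Liouvillian first integral, then there is a nonzero $1$-form $\Theta$ with coefficients in $\C(x,y,z)^\alg$ such that $\Theta(v)=0$ and $\Theta\wedge d\Theta=0$.
\end{lem}

\begin{proof}
At the top of the tower we can take $\Theta=dH$. Suppose that such a form exists over $F(\theta)^\alg$, where $\theta$ is a transcendental step over $F$. Expand it in $F^\alg\pui{1/\theta}$ as $\Theta=\theta^e\Theta_0+\text{lower powers}$, with $\Theta_0\ne0$. Then $\Theta_0(v)=0$. For either kind of step, the coefficient of $\theta^{2e}$ in $\Theta\wedge d\Theta$ is $\Theta_0\wedge d\Theta_0$. So $\Theta_0$ is such a form over $F^\alg$, and we continue down the tower.
\end{proof}

We exclude $\Theta$ by another Puiseux expansion, with periods in the place of residues. The limit we take is the large amplitude limit used by Robbins \cite{Rob} to study periodic orbits by averaging. Put
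\[
I=x^2-2\sigma z,\qquad J=y^2+z^2,\qquad R=xy .
\]
Then
\begin{equation}\label{curve}
R^2=(I+2\sigma z)(J-z^2)
\end{equation}
and
\[
I'=-2\sigma I+2\sigma(b-2\sigma)z,\qquad J'=-2J+2(1-b)z^2+2rR,\qquad z'=R-bz.
\]
Equation \eqref{curve} defines a nonisotrivial family of elliptic curves over the $(I,J)$-plane. For a cycle $\gamma$ with complex coefficients, put $\omega_\gamma=\oint_\gamma dz/R$ and $\eta_\gamma=\oint_\gamma z\,dz/R$.

\begin{fact}\label{periods}
No nontrivial combination of $dz/R$ and $z\,dz/R$ over $\C(I,J)^\alg$ is the differential of an algebraic function of $z$. For $\gamma\neq0$, the functions $\omega_\gamma$ and $\eta_\gamma$ are linearly independent over $\C(I,J)^\alg$.
\end{fact}

The first statement is Legendre's relation. For the second, a relation for one $\gamma\ne0$ persists under a subgroup of finite index of the monodromy group. Such a subgroup acts irreducibly on homology, so the relation would hold for all $\gamma$, contradicting Legendre's relation.

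\begin{thm}\label{liouville}
The system \eqref{L} has a Liouvillian first integral if and only if $(\sigma,b,r)=(\frac12,1,0)$.
\end{thm}

\begin{proof}
For $(\frac12,1,0)$, the function $J/I^2$ is a first integral. Conversely, let $\Theta$ be as in Lemma \ref{descent}.

\medskip\noindent\emph{Step 1: the limit.} Use $I,J,z$ as coordinates, and let $D$ be the multiple of $v$ with $Dz=1$. The plane field $\ker\Theta$ is integrable and contains $D$. So the line field $\mathcal L=\ker\Theta\cap\ker dz$ satisfies $[D,\mathcal L]\subseteq\mathcal L$.

Substitute $(\varepsilon^{-2}I,\varepsilon^{-4}J,\varepsilon^{-2}z,\varepsilon^{-3}R)$ for $(I,J,z,R)$, and expand in Puiseux series in $\varepsilon$ over $\C(I,J,z)^\alg$. Up to a constant factor, $D$ becomes $\partial_z+\varepsilon Y+O(\varepsilon^2)$, where
\[
Y=\frac{-2\sigma I+2\sigma(b-2\sigma)z}{R}\,\partial_I+\frac{-2J+2(1-b)z^2}{R}\,\partial_J .
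\]
Let $\mathcal L_0$ be the limit of $\mathcal L$. Suppose that $\mathcal L$ is spanned by $\partial_I+h\partial_J$, with $h=\sum_{e\ge0}h_e\varepsilon^e$. (If $\mathcal L_0$ is spanned by $\partial_J$, exchange the roles of $I$ and $J$ in this paragraph.) For $Z=Z_1\partial_I+Z_2\partial_J$, put
\[
\mathcal R_Z(h)=Z(h)-\partial_IZ_2-(\partial_JZ_2-\partial_IZ_1)h+(\partial_JZ_1)h^2 .
\]
This is linear in $Z$, and it vanishes exactly when $Z$ preserves the line field of slope $h$. The invariance of $\mathcal L$ reads $\partial_zh+\varepsilon\mathcal R_Y(h)+O(\varepsilon^2)=0$. Hence $h_0\in\C(I,J)^\alg$ and $\mathcal R_Y(h_0)=-\partial_zh_1$. Since $h_1$ is algebraic, all periods of $\mathcal R_Y(h_0)\,dz$ vanish. In other words, $\mathcal L_0$ is preserved by each of the vector fields $Y_\gamma=\oint_\gamma Y\,dz$.

A weighted scaling of the coordinates only rescales $\varepsilon$. So $\mathcal L_0$ is also preserved by $E=2I\partial_I+4J\partial_J$.

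\medskip\noindent\emph{Step 2: the periods.} From $\partial_zR=(\sigma J-Iz-3\sigma z^2)/R$ we get $3\sigma\oint_\gamma z^2dz/R=\sigma J\omega_\gamma-I\eta_\gamma$. Thus $Y_\gamma=\omega_\gamma A+\eta_\gamma B$, where
\[
A=-2\sigma I\,\partial_I-\tfrac23(2+b)J\,\partial_J,\qquad
B=2\sigma(b-2\sigma)\,\partial_I-\frac{2(1-b)}{3\sigma}I\,\partial_J .
\]
By homogeneity, $[E,Y_\gamma]=-Y_\gamma$.

We claim that $Y_\gamma\in\mathcal L_0$ for some $\gamma\ne0$. If $E$ spans $\mathcal L_0$, this follows from $Y_\gamma=[Y_\gamma,E]$. Otherwise let $\Theta_0$ be the $1$-form on the plane with kernel $\mathcal L_0$ and $\Theta_0(E)=1$. Its Lie derivative along $E$ is zero, so it is closed by Cartan's formula. Its Lie derivative along $Y_\gamma$ is then $d\varphi_\gamma$, where $\varphi_\gamma=\Theta_0(Y_\gamma)$. This must be a multiple of $\Theta_0$, and evaluating on $E$ gives $d\varphi_\gamma=-\varphi_\gamma\Theta_0$. The local solutions of this equation form a space of dimension one, while the cycles form a space of dimension two. The claim follows.

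As $\mathcal L_0$ is algebraic, Fact \ref{periods} shows that both $A$ and $B$ lie in $\mathcal L_0$. But
\[
\det(A,B)=\tfrac43\big((1-b)I^2+\sigma(2+b)(b-2\sigma)J\big).
\]
So $(\sigma,b)=(\frac12,1)$. Moreover $\mathcal L_0$ is spanned by $A=-E/2$, which means that $\ker\Theta$ tends to $\ker d(J/I^2)$.

\medskip\noindent\emph{Step 3: the case $(\sigma,b)=(\frac12,1)$.} Suppose that $r\ne0$. Take the coordinates
\[
s=\frac zI,\qquad T=2I^{1/2},\qquad n=\frac J{I^2}-\frac{8rs}{T^2},
\]
and put $\Omega=-R/I^{3/2}$. The multiple of $v$ that sends $s$ to $1$ is $\partial_s+P\partial_T+Q\partial_n$, where
\[
P=\frac1\Omega,\qquad Q=\frac{16rs}{T^3\Omega},\qquad \Omega^2=(1+s)\Big(n+\frac{8rs}{T^2}-s^2\Big).
\]
The expansion of Step 1 amounts to an expansion at $T=\infty$ over $\C(s,n)^\alg$. In it $\Omega=\Omega_0+O(T^{-2})$, with $\Omega_0^2=(1+s)(n-s^2)$.

The substitution of Step 1 replaces $T$ by $T/\varepsilon$. So the last sentence of Step 2 says that $\ker\Theta\cap\ker ds$ is spanned by $\partial_T+h\partial_n$, where $h=\sum_{j\geq e} h_jT^{-j}$ has order $e>1$. We allow $h=0$, with $e=\infty$. Invariance of this line field gives
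\[
\partial_sh=-P\,\partial_Th-Q\,\partial_nh+\partial_TQ+(\partial_nQ-\partial_TP)h-(\partial_nP)h^2 .
\]
Put $\mu=\min(e+1,4)$. Up to terms of order greater than $\mu$ in $1/T$, the right side is
\[
\frac{e\,h_eT^{-e-1}-48rs\,T^{-4}}{\Omega_0}.
\]
If $e\le3$, then $e<\mu$, so $\partial_sh_e=0$. In all cases, therefore, $\partial_sh_\mu=(c_1+c_2s)/\Omega_0$ with $c_1,c_2\in\C(n)^\alg$. Here $c_1=eh_e\neq0$ if $e\le3$, and $c_2=-48r\ne0$ if $e\ge3$. Since $h_\mu$ is algebraic, this contradicts Legendre's relation for the curve $\Omega_0^2=(1+s)(n-s^2)$. Hence $r=0$.
\end{proof}

\section{Algebraic relations between solutions}\label{rel}

We now compare solutions of $a'=g\,v(a)$, where $g$ is a nonzero element of the base field. This is \eqref{L} for the derivation $\delta/g$, so Theorem \ref{main} applies to it.

In this section $v$ and $\tilde v$ are Lorenz vector fields with nondegenerate parameters, $K$ is an algebraically closed differential field, and $g\in K^\times$. We assume that
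\[
a'=v(a),\qquad \tilde a'=g\,\tilde v(\tilde a),\qquad K(a)^\alg=K(\tilde a)^\alg,\qquad \ord(a/K)=3 .
\]
We identify $K[a]$ with the polynomial ring $K[x,y,z]$, and put $\tilde\delta=\delta/g$. We first show that the relation between $a$ and $\tilde a$ is polynomial, and then determine it.

\begin{prop}\label{poly}
The coordinates of $\tilde a$ lie in $K[a]$.
\end{prop}

\begin{proof}
Let $P\in K[a]$ be irreducible, and let $k$ be the function field of the surface $P=0$. By Proposition \ref{order2}, $\delta P$ is a unit in the local ring at $P$. Lemma \ref{taylor} therefore identifies the completion of $K(a)$ at $P$ with $k((\tau))$, by a map $T$ with $T(K)\subseteq K[[\tau]]$. Each place of $K(a,\tilde a)$ above $P$ comes from an extension of $T$ with values in $k^\alg\pui\tau$. Fix one.

The series $T(\tilde a)$ solve the system of $\tilde v$ in the time $\tilde\tau=\int_0^\tau T(g)\,d\tau$, which is a uniformizer of $K[[\tau]]$. Suppose that $T(\tilde x)$ has a pole. By Lemma \ref{poles}, $T$ maps $K(\tilde a)$ into $K(u_3)((\tau))$ for some $u_3\in k^\alg$. So the residue field of $K(\tilde a)$ has transcendence degree at most one over $K$. But $K(a,\tilde a)$ is algebraic over $K(\tilde a)$, and its residue field contains $k$, which has transcendence degree two. This is a contradiction.

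By Lemma \ref{poles} again, $T(\tilde a)$ has coordinates in $k^\alg[[\tau]]$. Thus the place is unramified over $P$, and $\tilde a$ is regular there. By purity of the branch locus \cite[X.3.1]{SGA}, the normalization of $\mathbb A^3_K$ in $K(a,\tilde a)$ is \'etale. Affine space is simply connected in characteristic zero, so $K(a,\tilde a)=K(a)$. Finally, a rational function without poles in codimension one is a polynomial.
\end{proof}

\begin{prop}\label{pair}
We have $g=1$, $\tilde x=\pm x$ and $(\tilde\sigma,\tilde b,\tilde b\tilde r)=(\sigma,b,br)$.
\end{prop}

\begin{proof}
The derivation $\tilde\delta$ raises degrees in $K[a]$ by at most one. By \eqref{yz}, $\deg\tilde y\le\deg\tilde x+1$, and hence $\deg\tilde z\le2$. From $\tilde x\tilde y=\tilde\delta\tilde z+\tilde b\tilde z$ we get
\[
\deg\tilde x+\deg\tilde y\le3 .
\]
Neither $\tilde x$ nor $\tilde y$ lies in $K$, so $\deg\tilde x$ is $1$ or $2$.

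Suppose that $\deg\tilde x=2$, say $\tilde x=c_1W+c_2u^2+c_3p+c_4u+c_5$. Then $\delta\tilde x+g\tilde\sigma\tilde x=g\tilde\sigma\tilde y$ has degree one. Its part of degree three is $2c_2up+c_3(2u^3-Wu)$, so $c_2=c_3=0$. Its coefficient of $u^2$ is then $-\kappa c_1$, so $c_1=0$. This contradicts $\deg\tilde x=2$.

So $\tilde u=\lambda u+\mu$ with $\lambda\in K^\times$ and $\mu\in K$. By \eqref{eqU} for both systems, there are $d_1,d_2,d_3\in K$ with
\begin{equation}\label{div}
(2\tilde u^2-\tilde W)\,\tilde u=\tilde\delta^2\tilde u+\tilde\alpha\tilde\delta\tilde u=g^{-2}\lambda(2u^3-Wu)+d_1p+d_2u+d_3 .
\end{equation}
The right side must vanish at $u=-\mu/\lambda$, which forces $\mu=d_1=d_3=0$. Hence
\[
\tilde W=g^{-2}W+2(\lambda^2-g^{-2})u^2-d_2/\lambda .
\]
Substitute this in $\tilde\delta\tilde W+\tilde b\tilde W=\tilde\rho-\tilde\kappa\tilde u^2$. The coefficient of $up$ gives $\lambda^2=g^{-2}$, and the coefficient of $u^2$ then gives $\kappa=g\tilde\kappa$. As $\kappa$ and $\tilde\kappa$ are nonzero, $g$ and $\lambda$ lie in $\C$.

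Now in \eqref{div} we have $d_2=0$ and $d_1=g^{-2}\lambda(g\tilde\alpha-\alpha)$, so $\alpha=g\tilde\alpha$. The remaining coefficients of the equation for $\tilde W$ give $b=g\tilde b$ and $\rho=g^3\tilde\rho$. Both systems satisfy $4\alpha-\kappa-2b=4$. Therefore $g=1$, and the result follows.
\end{proof}

\begin{thm}\label{relations}
Let $K$ be a differential field, let $g_1,\dots,g_n\in K^\times$, and let $v_1,\dots,v_n$ be Lorenz vector fields with nondegenerate parameters. Let $a_i=(x_i,y_i,z_i)$ be a nonexceptional solution of $a_i'=g_iv_i(a_i)$ that is not algebraic over $K$. Then
\[
\trdeg_KK(a_1,\dots,a_n)=3n,
\]
unless $g_i=g_j$ and $x_i=\pm x_j$ for some $i\ne j$. In that case $(\sigma_i,b_i,b_ir_i)=(\sigma_j,b_j,b_jr_j)$.
\end{thm}

\begin{proof}
By Theorem \ref{main}, each $a_i$ has order three over $K$. Suppose that the transcendence degree is less than $3n$, and pass to a minimal subfamily with this property. Then $n\ge2$. Over $K'=K(a_3,\dots,a_n)^\alg$, both $a_1$ and $a_2$ have order three, but the pair has transcendence degree less than six. By Theorem \ref{main}, $K'(a_1)^\alg=K'(a_2)^\alg$. Apply Proposition \ref{pair} over $K'$, with the derivation $\delta/g_1$ and with $g=g_2/g_1$. The last assertion follows from the same proposition, applied to any pair with $x_i=\pm x_j$.
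\end{proof}

To obtain the third theorem of the introduction, take $K=\C(t)^\alg$ and $g_i=t_i'$. A generic solution is not algebraic over $K$, and $x,x',x''$ generate the same field as $x,y,z$. Taking all $g_i=1$, we also obtain the following.

\begin{cor}
For nondegenerate parameters, the set of nonexceptional solutions is geometrically trivial and $\omega$-categorical. Its quotient by $\iota$ is completely disintegrated in the sense of \cite{FJM}: any distinct elements are independent over $\C$.
\end{cor}

\section{Remarks on the degenerate case}\label{nonmin}

For degenerate parameters, a Darboux polynomial lowers the order by one. Outside Segur's cases, the generic solution admits no further reduction.

\begin{prop}
Suppose that the parameters are not in \eqref{segur}, and let $a$ be generic. Then $a$ is not of class $1$. If the parameters are degenerate and $P$ is a Darboux polynomial with constant cofactor, then the type of $a$ over $\C(P(a))^\alg$ is minimal of order two.
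\end{prop}

\begin{proof}
By Proposition \ref{order1}, $a$ has order one over no differential field. Lemma \ref{class} gives the first statement. For the second, $a$ has order two over $\C(P(a))$, and so has order zero or two over every extension.
\end{proof}

Together with Corollary \ref{noclosed} and Theorem \ref{liouville}, this proves the second theorem of the introduction. We leave two questions open.

\begin{ques}
What are the invariant algebraic curves of \eqref{L} for degenerate parameters?
\end{ques}

\begin{ques}
For nondegenerate parameters, is the generic type still minimal when a coordinate, say $x$, replaces $t$ as the independent variable?
\end{ques}

\end{document}
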